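\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathsf{per}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Frequent Substring Mining in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The frequency of every letter in a stream of length $n$ can be estimated within $\eps n$ using $\cO(1/\eps)$ words (Misra and Gries, 1982). We prove that the same space suffices for \emph{all substrings of all lengths}. Our algorithm makes one pass, takes $\tO(n)$ time and $\cO(1/\eps+\log^2 n)$ words, and with high probability is correct for all patterns simultaneously. For polynomial alphabets and $1/\eps\ge\log^2 n$, this space is optimal.

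We then turn to exact mining. The substrings that keep $\tau$ occurrences after any $k\ge0$ substitutions can be found in $\tO(n)$ time and $\cO(n/(\tau+k)+\log^2 n)$ words, using polylogarithmically many passes. The previous algorithm needs $\Theta(n)$ words. Finally, for $n^{\Omega(1)}\le\tau\le n/4$, we show that $\Theta(\sqrt{\log n/\log\log n})$ passes are necessary and sufficient to find the $\tau$-frequent substrings exactly in $\tO(n/\tau)$ space.
\end{abstract}

\section{Introduction}

Let $S$ be a string of length $n$. A substring of $S$ is \emph{$\tau$-frequent} if it has at least $\tau$ occurrences, and frequent pattern mining (FPM) is the task of finding all such substrings. Bian et al.~\cite{rpm} recently introduced \textsc{$(\tau,k)$-Resilient Pattern Mining} (RPM), in which $\tau$ occurrences must survive any $k$ substitutions. They solved it in $\cO(n\log n)$ time and $\cO(n)$ words. In both problems the answer can be described in $\cO(n/\tau)$ words, yet the known algorithms index the whole of $S$. We ask whether $\cO(n/\tau)$ words of memory are enough, even when $S$ can only be read as a stream.

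\begin{example}\label{ex:abra}
For $S=\texttt{abracadabra}$, the $2$-frequent substrings are the nine nonempty substrings of \texttt{abra}. They are the prefixes of \texttt{abra}, \texttt{bra} and \texttt{ra}. Only \texttt{a} is $(2,1)$-resilient.
\end{example}

\paragraph*{Motivation.} The question arises in three settings.

{\bf 1.} \emph{Large texts:} FPM has been solvable in linear time for two decades~\cite{fhk}, and later work has concentrated on memory~\cite{fmv,dpt}. That memory remains at least proportional to the size of the text, however large $\tau$ is.

{\bf 2.} \emph{Data streams:} The Misra--Gries algorithm~\cite{mg} finds frequent items in small space. Bernardini et al.~\cite{usi} showed that existing adaptations of such algorithms to substrings can be very inaccurate.

{\bf 3.} \emph{Selectivity estimation:} Databases estimate substring frequencies from small summaries~\cite{kvi}. Summaries of optimal size are known~\cite{ov}, but they are built from a full index of the text.

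The difficulty is the number of patterns. If $V$ consists of $1/\eps$ distinct letters, then $V^{\eps n}$ has $\Theta(1/\eps^2)$ substrings that are $\eps n$-frequent. A separate summary for each length up to $1/\eps$ thus needs quadratically many counters. Periodic frequent patterns can be much longer still.

\paragraph*{Contributions and Paper Organization.} All our algorithms are randomized and succeed with high probability.

{\bf 1.} We estimate the frequencies of all patterns within $\eps n$ in one pass, $\tO(n)$ time and $\cO(1/\eps+\log^2 n)$ words. Single letters already require $\Omega(1/\eps)$ words. See Section~\ref{sec:one}.

{\bf 2.} We solve FPM and RPM exactly in $\tO(n)$ time and $\cO(n/(\tau+k)+\log^2 n)$ words, using polylogarithmically many passes. See Section~\ref{sec:exact}.

{\bf 3.} We prove that exact FPM in $\tO(n/\tau)$ space takes $\Theta(\sqrt{\log n/\log\log n})$ passes when $n^{\Omega(1)}\le\tau\le n/4$. For letters, two passes suffice~\cite{mg}. See Section~\ref{sec:passes}.

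Section~\ref{sec:related} covers related work, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}

\paragraph*{Strings.} The alphabet is $\Sigma=[0,\sigma)$ with $\sigma=n^{\cO(1)}$. The \emph{fragment} $S[i\dd j)$ consists of positions $i,\dots,j-1$, cut off at the end of $S$. We write $f(P)$ for the number of occurrences of $P$ in $S$, $\per(P)$ for the smallest period of $P$, and $x^+$ for $\max(x,0)$. A string is \emph{primitive} if it is not a power of a shorter string.

\begin{fact}[\cite{fw,bg}]\label{f:per}
Let $q=\per(P)$. (a) Two occurrences of $P$ start at least $q$ positions apart. (b) Every substring of $P$ of length at least $2q$ has smallest period $q$. (c) If a position lies in three or more occurrences of $P$, these form an arithmetic progression with difference $q$.
\end{fact}

\paragraph*{Model.} Words have $\Theta(\log n)$ bits. The string $S$ is fixed in advance and is read in left-to-right passes, and $n$ is known. The notation $\tO$ hides factors polylogarithmic in $n$. By \emph{w.h.p.}\ we mean with probability $1-n^{-c}$ for any desired constant $c$. We write $C$ for a sufficiently large constant.

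\paragraph*{Fingerprints.} A string of length $\cO(n)$ is \emph{accessible} if we can compute any of its letters, and the Karp--Rabin fingerprint~\cite{kr} of any of its prefixes, in $\tO(1)$ time. Substrings and periodic extensions of accessible strings are accessible. Binary search finds the longest common prefix and the lexicographic order of two accessible strings in $\tO(1)$ time. We make polynomially many fingerprint tests, so w.h.p.\ none errs, and we assume this throughout.

\begin{lemma}\label{l:count}
Given $m$ accessible query strings and a stream of weighted accessible strings, we can compute for every query the total weight of the strings that begin with it. This takes $\cO(m)$ words and $\tO(1)$ time per string.
\end{lemma}
\begin{proof}
The strings beginning with a query form a lexicographic interval. Sort the $2m$ endpoints, keep one counter per gap between them, and finish with prefix sums.
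\end{proof}

\paragraph*{Problem Definition.} A string is \emph{$(\tau,k)$-resilient} if at least $\tau$ of its occurrences survive whenever at most $k$ letters of $S$ are replaced by $\#\notin\Sigma$. The algorithms of~\cite{rpm} use this convention, which is shown there to be equivalent to substitution within $\Sigma$ when $|\Sigma|\ge4$. A resilient string $P$ has $f(P)\ge\tau+k$, and its prefixes are resilient. FPM is the case $k=0$.

\defproblem{Substring Frequency Estimation}{A stream $S\in\Sigma^n$ and $\eps\in[1/n,1/4]$.}{A data structure that, given a nonempty $P$, returns $f(P)$ up to an error of $\eps n$.}
\defproblem{Streaming RPM}{A stream $S\in\Sigma^n$ and integers $\tau\ge1$, $k\ge0$.}{A description, held in memory, of the set of $(\tau,k)$-resilient substrings.}

Our description is a list of accessible strings whose prefixes form this set.

\section{A One-Pass Algorithm for Frequency Estimation}\label{sec:one}

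Let $w$ be the power of two in $[\log^2 n,2\log^2 n)$, and let $h=4w$. Fix a power of two $s$ with $2h\le s\le n$, and put $\Delta=n/s$. We will achieve error $\cO(\Delta)$ in $\cO(s)$ words. A string $P$ is \emph{heavy} if $f(P)\ge\Delta$.

\paragraph*{High-Level Idea.} We grow a set $G$ that acquires every pattern after $\cO(\Delta)$ of its occurrences, and we count the occurrences from then on. Long patterns are detected in samples of the text, which we compress using the short patterns already in $G$.

Short patterns are the hard case, because learning them letter by letter would lose $\Delta$ occurrences per letter. We instead run Misra--Gries on many lengths at once, with more counters than we have words. The counted strings overlap so much that all but $s$ of them can be specified by $\cO(\log\log n)$ bits each.

\paragraph*{Roadmap.} Section~\ref{sec:lemmas} shows how to store $G$ and how to read $S$. Section~\ref{sec:main} reduces the problem to growing $G$ quickly enough. Section~\ref{sec:functions} gives the three functions that do so.

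\subsection{Combinatorial Lemmas}\label{sec:lemmas}

A finite set of strings is \emph{closed} if it contains all substrings of its members. A \emph{leaf} is a member that is not a proper prefix of another member.

\begin{lemma}\label{l:closed}
A closed set with $m$ leaves can be stored in $\cO(m)$ words so that its leaves are accessible without reference to $S$. Given the leaves as accessible strings, the construction takes $\tO(m)$ time and $\cO(m)$ words.
\end{lemma}
\begin{proof}
Sort the leaves. For a leaf $Y=cY'$ with $c\in\Sigma$, store $c$, $|Y|$, and a pointer to a leaf that begins with $Y'$. Such a leaf exists because the set is closed. By induction on $\ell$, the first $\ell\le|Y|$ letters met by following pointers from $Y$ spell $Y[0\dd\ell)$.

Cut one pointer on every cycle to obtain a forest. Store the fingerprint of the path from each node to its root, and a level ancestor structure~\cite{la}. A walk is a path in the forest, possibly followed by a power of a cycle and another such path. Its fingerprint and last letter are thus computable in $\tO(1)$ time.
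\end{proof}

\begin{example}
The frequent substrings of Example~\ref{ex:abra} are stored as the cycle $\texttt{a}\to\texttt{b}\to\texttt{r}\to\texttt{a}$, with lengths $4$, $3$ and $2$.
\end{example}

Let $G^*$ consist of the heavy strings, together with every string of length in $[2w,n]$ that has period at most $w$ and whose length-$2w$ substrings are all heavy. This set is closed. We will maintain $G\subseteq G^*$.

\begin{lemma}\label{l:leaves}
Every subset of $G^*$ has at most $2s$ leaves.
\end{lemma}
\begin{proof}
Two leaves never occur at the same position, so at most $n/\Delta=s$ leaves are heavy. By Fact~\ref{f:per}(b), every other leaf is a periodic extension of its length-$2w$ prefix. These prefixes are therefore distinct, and they are heavy, so there are at most $s$ of them.
\end{proof}

Let $L\le s$ be a power of two and let $a$ be a multiple of $L$. The \emph{window} $W(a,L)$ starts as $S[a\dd a+3L)$. If $q=\per(S[a+L\dd a+3L))$ is at most $L$, the window is extended to the right for as long as the period $q$ continues. It \emph{owns} the positions $[a,a+L)$. It is described by its first $3L$ letters, $q$, and its length. The windows $W(a,s)$ are called \emph{blocks}, and we say that an occurrence \emph{starts in} the block owning its first position.

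\begin{lemma}\label{l:windows}
(a) If $\per(P)\le L$, then $W(a,L)$ contains every occurrence of $P$ at a position it owns.
(b) A block contains every window that starts in it. One pass produces the blocks in order, using $\cO(n)$ time and $\cO(s)$ words.
(c) Take any fragments of a block that begin in its first $2s$ positions. Their substrings are exactly the prefixes of at most $3s$ fragments of the block.
\end{lemma}
\begin{proof}
(a) An occurrence that reaches beyond $S[a\dd a+3L)$ covers $S[a+L\dd a+3L)$. By Fact~\ref{f:per}(b), $q=\per(P)$, so the extension covers the occurrence.

(b) Suppose a window starting in $W(a,s)$ reaches beyond $S[a\dd a+3s)$. Its periodic part then covers $S[a+s\dd a+3s)$, so by Fact~\ref{f:per}(b) it ends where the block ends. For the same reason, a block that reaches beyond the first $3s$ letters of the next block ends where that block ends. It thus suffices to keep the current block and one further letter.

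(c) For each $i\in[a,a+3s)$, take the fragment from $i$ to the farthest end of a given fragment containing $i$. A substring that begins later can be shifted left by a multiple of $q$ until it begins in $[a+2s,a+3s)$.
\end{proof}

\subsection{Main Algorithm}\label{sec:main}

\paragraph*{Data Structures.} Initially, $G$ contains only the empty string. We enlarge it by inserting strings one at a time, each with all its prefixes, keeping the leaves in a search tree. When $G$ is closed again, we rebuild the structure of Lemma~\ref{l:closed}. As long as $G\subseteq G^*$, a batch of $\tO(s)$ insertions takes $\tO(s)$ time and $\cO(s)$ words.

We partition the nonempty members of $G$ into \emph{tracks}. Suppose we insert $Y$, and $X$ is its longest prefix already in $G$. The new prefixes of $Y$ join the track of $X$ if $X$ is a nonempty leaf, and otherwise they form a new track. Each track is thus a chain of consecutive prefixes ending in its own leaf. We store that leaf and the length of the first string of the track.

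The \emph{name} of $P\in G$ is the pair (track number, $|P|$). It takes $\cO(1)$ words and never changes. Among the tracks whose leaves begin with $P$, the track of $P$ has the shortest first string, and all strings on the others begin with $P$. Hence a binary search and a range minimum query find the name of $P$.

We also use the following sketch. Gupta, Singhal and Wu~\cite{gsw} achieve the same space deterministically. Appendix~\ref{app} gives a short proof of the version we need.

\begin{lemma}\label{l:rank}
Suppose at most $n$ integers from $[0,n^{\cO(1)})$ arrive in $\cO(n/s)$ batches of size at most $s$. In $\tO(n)$ time and $\cO(s)$ words we can build a structure that, w.h.p., counts the integers in every range with error $\cO(\Delta)$. A query takes $\cO(\log n)$ time.
\end{lemma}

Each block is processed in two phases.

\paragraph*{Phase 1.} We call \textsc{LearnShort}, \textsc{LearnPeriodic} and \textsc{LearnLong}, in this order. Each may enlarge $G$. An occurrence of $P$ starting in the block is \emph{missed} if $P\notin G$ after this phase.

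\paragraph*{Phase 2.} For each position $i$ owned by the block, let $Y_i$ be the longest fragment of the block that begins at $i$ and belongs to $G$. If $Y_i$ is nonempty and has name $(t,\ell)$, we increment a counter for track $t$ and insert $t(n+1)+\ell$ into the sketch.

\begin{lemma}\label{l:reduction}
Suppose that every $P$ with $\per(P)\le s$ has $\cO(\Delta)$ missed occurrences. After the pass, we can estimate any $f(P)$ with error $\cO(\Delta)$ in $\cO(|P|\log n)$ time. The estimate is $0$ if $P\notin G$.
\end{lemma}
\begin{proof}
Let $c(P)$ be the number of $Y_i$ that begin with $P$. Clearly $c(P)\le f(P)$. If $\per(P)\le s$, then by Lemma~\ref{l:windows}(a), $c(P)$ counts every occurrence that is not missed. Otherwise $f(P)\le\Delta+1$ by Fact~\ref{f:per}(a). In both cases $c(P)\ge f(P)-\cO(\Delta)$.

We find the leaves that begin with $P$ by binary search, reading letters along the pointers. If there are none, then $c(P)=0$. Otherwise, let $t$ be the track of $P$. The contribution of $t$ to $c(P)$ is one range count in the sketch. The other tracks found contribute their exact counters, which we add using prefix sums.
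\end{proof}

\subsection{The Functions of the Algorithm}\label{sec:functions}

\paragraph*{The \textsc{LearnShort} Function.} This function handles patterns of length at most $h$. A \emph{snippet} is a fragment $S[a\dd a+2h)$ with $h\mid a$, and it is processed with the block in which it starts. We sample each snippet independently with probability $\rho=\min(1,Ch\log n/\Delta)$. Put $\theta=\lceil4\rho\Delta\rceil=\cO(\log^3 n)$.

A fragment of length at most $h$ lies in one or two snippets, at least one of which starts in the same block. A snippet contains at most $2h$ occurrences of any string. Chernoff and union bounds therefore give the following w.h.p., for all $P$ with $|P|\le h$.
\begin{itemize}
\item[(S1)] If $P$ has at least $\theta$ occurrences in sampled snippets, then $P$ is heavy.
\item[(S2)] For every $b$, if $y\ge\Delta$ occurrences of $P$ start in the first $b$ blocks, then the sampled snippets of these blocks contain at least $\rho y/2$ occurrences of $P$.
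\item[(S3)] The total length $N$ of the sampled snippets is $\cO(s\theta)$.
\end{itemize}

Let $r=\lfloor h^{1/3}\rfloor+1=\cO(\log^{2/3}n)$. The function runs five \emph{filters} on the block, one after another, with \emph{steps} $d=1,r,r^2,r,1$. Each filter keeps its own counters from block to block.

Fix a filter with step $d$. Let $\core(Z)$ be $Z$ without its first and last $d$ letters; it is empty if $|Z|\le2d$. A string $Z\notin G$ is a \emph{candidate} if
\begin{itemize}
\item $|Z|\le h$ and $d$ divides $|Z|$;
\item $\core^r(Z)\in G$, where $\core^r$ is the $r$-fold iterate; and
\item $d=1$, or all length-$d$ substrings of $Z$ are in $G$.
\end{itemize}
A candidate is \emph{exposed} if $\core(Z)\in G$. A candidate stays a candidate until it joins $G$. Each of its substrings of length divisible by $d$ is a candidate or is in $G$.

Every string $Z$ has a counter $g(Z)$, initially $0$, and only positive counters are stored. Whenever a string joins $G$, its counter is regarded as reset to $0$. The filter processes a block as follows.
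\begin{enumerate}
\item For every occurrence of a candidate $Z$ in a sampled snippet of the block, increment $g(Z)$.
\item Add to $G$ every $Z$ with $g(Z)\ge\theta$, together with its substrings.
\item While more than $rs$ counters are positive, or more than $s$ exposed strings have positive counters, perform a \emph{round}: decrement all positive counters.
\end{enumerate}
The strings added are heavy by (S1). They occur in the snippets of the current block, so Lemma~\ref{l:windows}(c) applies to them.

\begin{lemma}\label{l:rounds}
Let $A$ and $B$ range over $\Sigma^d$. After each of the three operations, every $X\notin G$ of length divisible by $d$ satisfies
\begin{equation}\label{eq:inv}
g(X)\ge\sum_B g(XB)\qquad\text{and}\qquad g(X)\ge\sum_A g(AX).
\end{equation}
Moreover, the filter performs $\cO(\theta)$ rounds in the whole pass.
\end{lemma}
\begin{proof}
Each counted occurrence of a string $XB$ gives a distinct counted occurrence of $X$, and likewise for $AX$. A round decreases a positive right-hand side by at least one, and the left-hand side by at most one. Resets do not affect strings outside $G$. This proves~\eqref{eq:inv}. It follows that $g(X)\ge\sum_{A,B}g(AXB)$ for $X\notin G$.

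A snippet of length $\ell$ has fewer than $2\ell$ possible centers. The fragments with a given center and length divisible by $d$ form at most two chains under $\core$. Since $G$ is closed, each chain contains at most $r$ candidates, at most one of which is exposed. So there are at most $4rN$ increments in total, and at most $4N$ of them go to exposed strings. The first condition therefore triggers at most $4N/s$ rounds.

Let $\Phi$ be the sum of the counters of exposed strings. We claim that enlarging $G$ does not increase $\Phi$. Arrange the old candidates in a forest in which the parent of $Z$ is $\core(Z)$. Its roots are the old exposed strings. Each counter is at least the sum of its children's counters, and no string exposed after the enlargement is an ancestor of another. The claim follows. Hence $\Phi$ increases by at most $4N$ in total, and the second condition also triggers at most $4N/s$ rounds. By (S3), $8N/s=\cO(\theta)$.
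\end{proof}

The next lemma is the key to the space bound.

\begin{lemma}\label{l:encode}
A filter can be implemented in $\cO(s)$ words and $\tO(s)$ time per block.
\end{lemma}
\begin{proof}
\emph{Encoding.} After a block, let $T_\ell$ be the sorted list of the stored strings of length $\ell$. There are at most $rs$ strings in all, and their counters are less than $\theta$. At most $s$ of them are exposed. An exposed string is a single letter or has the form $AXB$ with $X\in G$ and $|A|=|B|=d$. We record it in $\cO(1)$ words, using names and letters.

Any other stored string is $Z=AXB$ with $X\notin G$. By~\eqref{eq:inv}, the strings $X$, $AX$ and $XB$ are stored, and fewer than $\theta$ stored strings have the form $XB'$ with $|B'|=d$. For $Z\in T_\ell$ we record
\begin{itemize}
\item the rank $\mathsf{pre}(Z)$ of $AX$ in $T_{\ell-d}$; and
\item the rank $\mathsf{dig}(Z)<\theta$ of $XB$ among the stored strings $XB'$.
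\end{itemize}
For every stored $X$, we also record the number $\mathsf{first}(X)$ of strings in $T_{|X|+d}$ that are smaller than $X$. For every exposed $Z$, we record the rank of $Z[d\dd|Z|)$ in its list, if it is stored.

Along each list, $\mathsf{pre}$ and $\mathsf{first}$ are nondecreasing and bounded by the size of a neighboring list. Their consecutive differences thus take $\cO(rs)$ bits in total under Elias coding. We add a directory entry for every $\lceil\log n\rceil$-th record, so that any record can be read in $\tO(1)$ time. The total size is $\cO(rs\log\theta+(s+h)\log n)=\cO(s\log n)$ bits.

\emph{Decoding.} Let $Z=AXB$ be stored and not exposed. The rank of its suffix $XB$ is $\mathsf{first}(X)+\mathsf{dig}(Z)$. Here $X$ is in turn the suffix of $AX$, which $\mathsf{pre}(Z)$ locates. So the rank of $XB$ is found by a single chain of at most $h$ recursive calls, ending at an exposed string. Each letter of $Z$ lies in $AX$ or in $XB$, so at most $h$ moves to a prefix or suffix lead to an exposed string containing that letter. Since $h=\tO(1)$, we can decode any stored string, and search any list, in $\tO(1)$ time.

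\emph{Updating.} We keep the old lists, the versions of $G$ before and after operation 2, and the sorted suffixes of the block's sampled snippets. From these we can enumerate, in sorted order, all strings and counters as they stand after operation 1 or 2. This takes $\tO(s)$ time and $\cO(s)$ words. Operation 3 performs fewer than $\theta$ rounds, and we find their number by trying each value. We then write the new lists by increasing length. The ranks are found by binary search in the lists already written, and $\mathsf{first}$ is filled in for $T_\ell$ once $T_{\ell+d}$ is written.
\end{proof}

\begin{lemma}\label{l:short}
Let $|P|\le h$. Only $\cO(\Delta)$ occurrences of $P$ start in blocks for which $P\notin G$ when \textsc{LearnShort} returns.
\end{lemma}
\begin{proof}
The \emph{targets} of the five filters are the substrings of $P$ whose lengths are, respectively, equal to $r$, equal to $r^2$, divisible by $r^2$, divisible by $r$, and arbitrary.

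Once the targets of filters $1,\dots,j-1$ are in $G$, every target $Z$ of filter $j$ is in $G$ or is a candidate for it. Indeed, the first two filters supply the length-$d$ substrings. For $j\le3$, the string $\core^r(Z)$ is empty, as $h<r^3$. For $j\ge4$, it lies in the longest prefix of $Z$ of length divisible by $rd$, which is a target of filter $j-1$.

Let $b_0$ be the first block. Let $b_j$ be the first block from $b_{j-1}$ on in which all targets of filter $j$ are in $G$ after that filter has run, or $\infty$ if there is none. Throughout the blocks $[b_{j-1},b_j)$, some fixed target $Z$ is a candidate and its counter stays below $\theta$. Every occurrence of $P$ in a sampled snippet of these blocks increments $g(Z)$. By Lemma~\ref{l:rounds}, there are $\cO(\theta)$ such occurrences. Summing over $j$ and applying (S2), only $\cO(\Delta+\theta/\rho)=\cO(\Delta)$ occurrences of $P$ start before block $b_5$.
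\end{proof}

\paragraph*{The \textsc{LearnPeriodic} Function.} We inspect the length-$h$ prefix $X$ of every leaf that has one. If $q=\per(X)\le w$, we insert the $q$ substrings of length $n$ of the infinite periodic extension of $X$. Their length-$2w$ substrings all occur in $X$, so $G$ stays closed and contained in $G^*$. This takes $\tO(s)$ time.

A pattern $P$ with $h<|P|\le n$ and $\per(P)\le w$ is now in $G$ whenever its length-$h$ prefix is. By Lemma~\ref{l:short}, it has $\cO(\Delta)$ missed occurrences.

\paragraph*{The \textsc{LearnLong} Function.} Let $\rho'=\min(1,C\log n/\Delta)$. For every power of two $L\in(w,s]$, we sample each window $W(a,L)$ that starts in the block with probability $\rho'$. We keep a \emph{masked copy} of each sampled window until the end of the pass.

To form the copy, cut the first $3L$ letters into chunks of length $w$. For each chunk, record the names of its longest prefix and its longest suffix in $G$. Letters covered by neither are read as $\#$. If the window is extended with period $q$, the copy is extended to the same length by repeating its last $q$ letters. With a prefix fingerprint at each chunk boundary, the copy is accessible and takes $\cO(L/w)$ words.

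The \emph{$L$-support} of $X$ is the number of copies with parameter $L$ in which $X$ occurs at one of the first $L$ positions. For each $L$ and each position $i$ owned by the block, we find the longest fragment of the block that begins at $i$ and has $L$-support at least $2\rho'\Delta$. We add these fragments and their substrings to $G$.

\begin{lemma}\label{l:long}
W.h.p., \textsc{LearnLong} adds only heavy strings and uses $\cO(s)$ words and $\tO(s)$ time per block. Every $P$ with $w<\per(P)\le s$ has $\cO(\Delta)$ missed occurrences.
\end{lemma}
\begin{proof}
Every letter of a copy is correct or is $\#$. For each $L$, fewer than $\Delta$ windows own an occurrence of a given non-heavy string. So w.h.p.\ all non-heavy substrings have support less than $2\rho'\Delta$.

For each $L$, w.h.p.\ we sample $\cO((s/L)\log n)$ windows in the whole pass. All copies together take $\cO((s/w)\log^2 n)=\cO(s)$ words.

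We find the longest fragments by $s$ simultaneous binary searches. Each step evaluates $s$ supports by Hui's method~\cite{hui}. For one copy at a time, sort its first $L$ suffixes. Give each suffix weight $1$, and give the longest common prefix of each adjacent pair weight $-1$. The strings beginning with $X$ have total weight $1$ if the copy supports $X$, and $0$ otherwise. Lemma~\ref{l:count} then yields all the supports in $\tO(s)$ time.

Finally, let $L/2<\per(P)\le L$. Let $b$ be the first block in which all length-$w$ substrings of $P$ are in $G$ when \textsc{LearnShort} returns, or $\infty$ if there is none. One of these substrings, $Z$, is absent at that point in all earlier blocks. It occurs in $P$ at an offset less than $\per(P)$. By Fact~\ref{f:per}(a), all occurrences of $P$ that start before block $b$, except possibly the last, give occurrences of $Z$ that start before block $b$. By Lemma~\ref{l:short}, there are $\cO(\Delta)$ of them.

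From block $b$ on, masking preserves every occurrence of $P$ at an owned position. Such an occurrence meets each chunk in a prefix or suffix that belongs to $G$. If it enters the extension, it also covers the $q$ letters that are repeated. A window owns at most two occurrences of $P$. So if $8\Delta$ occurrences start in a range of blocks, at least $4\Delta$ windows own one. W.h.p., for all $P$ and all ranges, at least $2\rho'\Delta$ of these windows are sampled. Hence fewer than $8\Delta$ further occurrences are missed.
\end{proof}

\paragraph*{Wrapping up.} The three functions cover all patterns with period at most $s$.

\begin{theorem}\label{t:one}
\textsc{Substring Frequency Estimation} can be solved in one pass, $\tO(n)$ time and $\cO(1/\eps+\log^2 n)$ words, with query time $\cO(|P|\log n)$. W.h.p., the answers for all patterns are correct simultaneously. For $\sigma\ge n^2$, every algorithm with this correctness guarantee needs $\Omega(1/\eps)$ words.
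\end{theorem}
\begin{proof}
Choose $s=\Theta(1/\eps+\log^2 n)$ so that the error in Lemma~\ref{l:reduction} is at most $\eps n$. W.h.p.\ we have $G\subseteq G^*$ throughout, so every structure takes $\cO(s)$ words and every block takes $\tO(s)$ time. If $s$ would exceed $n$, we store $S$ and its suffix array instead.

For the lower bound, choose $m=\lfloor1/(4\eps)\rfloor$ letters and repeat each at least $\lfloor n/m\rfloor>2\eps n$ times. The estimates identify the chosen set, which requires $\Omega(\log\binom{\sigma}{m})=\Omega(m\log n)$ bits.
\end{proof}

\section{An Exact Algorithm for FPM and RPM}\label{sec:exact}

We first need a test for resilience that uses constant space per pattern. Let $D_\lambda$ be the largest number of occurrences of $P$ that can be chosen with no position in more than $\lambda$ of them. The following formula is a duality of Greene--Kleitman type~\cite{gk}. The grouping of occurrences into clusters follows~\cite{rpm}.

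\begin{lemma}\label{l:dual}
The least number of occurrences of $P$ that survive $k$ substitutions is $\max_{\lambda\in[0,n]}(D_\lambda-\lambda k)$. It can be computed with $\cO(\log n)$ scans of the sorted occurrences, using $\cO(1)$ words.
\end{lemma}
\begin{proof}
View each occurrence as an interval $I$ of positions, and consider the dual linear programs
\begin{align*}
&\min\Big\{\sum_I z_I:\ z_I+\sum_{i\in I}x_i\ge1\ \ \forall I,\quad \sum_i x_i\le k,\quad x,z\ge0\Big\},\\
&\max\Big\{\sum_I y_I-\lambda k:\ \sum_{I\ni i}y_I\le\lambda\ \ \forall i,\quad 0\le y\le1,\quad \lambda\ge0\Big\}.
\end{align*}
Up to signs, the constraint matrix is an interval matrix with unit columns appended, so it is totally unimodular. Both programs have integral optima, which proves the formula. For a fixed integer $\lambda$, the second program has value $D_\lambda-\lambda k$. This value is therefore concave in $\lambda$, and binary search finds its maximum.

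It remains to compute $D_\lambda$ in one scan. We have $D_0=0$, and the left-to-right greedy choice gives $D_1$. Let $\lambda\ge2$. A preliminary scan finds the least distance $q$ between two occurrences (take $q=|P|$ if there are fewer than two). Put $\alpha=\lceil|P|/q\rceil$. A \emph{cluster} is a maximal progression of occurrences with difference $q$. By Fact~\ref{f:per}(a) and (c), the only constraint is that at most $\lambda$ of any $\alpha$ or fewer consecutive members of a cluster are chosen. Choosing the first $\min(\lambda,\alpha)$ members of each successive group of $\alpha$ is optimal. A cluster of size $c$ thus contributes $\lfloor c/\alpha\rfloor\min(\lambda,\alpha)+\min(\lambda,c\bmod\alpha)$.
\end{proof}

\begin{theorem}\label{t:exact}
\textsc{Streaming RPM} can be solved w.h.p.\ in $\tO(n)$ time and $\cO(n/(\tau+k)+\log^2 n)$ words, using $\cO(\log^3 n)$ passes. For FPM, $\cO(\log n)$ passes suffice.
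\end{theorem}
\begin{proof}
Run the algorithm of Section~\ref{sec:one} with $s=\Theta(n/(\tau+k)+\log^2 n)$, chosen so that both its error and $\Delta+1$ are less than $\tau+k$. Then $G$ contains all resilient strings. (If $s$ would exceed $n$, store $S$ as a single block and let $G$ be the set of its substrings.) In later passes we look for occurrences within blocks, and reject any string seen fewer than $\tau+k$ times. This is correct: strings with period at most $s$ have all their occurrences seen, and the others have at most $\Delta+1$ occurrences.

For FPM, we search all leaves simultaneously for their longest frequent prefixes. Each step of the binary search is one pass with Lemma~\ref{l:count}.

For RPM, take the compacted trie of the leaves. On each edge that ends in a leaf, binary search for the deepest resilient string, and record it if there is one. Strings on different such edges are not prefixes of each other. Hence each position of $S$ matches at most one tested string, which we find in $\tO(1)$ time. One pass thus performs a scan of Lemma~\ref{l:dual} for all tested strings.

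Now delete these edges, compact the trie, and repeat. The number of leaves at least halves each time. So there are $\cO(\log n)$ repetitions of $\cO(\log^2 n)$ passes each. The resilient strings are exactly the prefixes of the $\cO(s)$ recorded strings.
\end{proof}

One more pass writes out the array computed in~\cite{rpm}. Its $i$-th entry is the length of the longest common prefix of $S[i\dd n)$ with a recorded string.

\section{The Number of Passes for Exact FPM}\label{sec:passes}

\paragraph*{High-Level Idea.} Most patterns can be settled in $\cO(\log\log n)$ passes. The bottleneck is finding the largest frequent power of a string, which amounts to solving an equation in a convex function. Convexity lets the $j$-th round shrink the search range by a factor of about $\log^j n$. A matching construction shows that no algorithm is substantially faster.

\subsection{The Upper Bound}

The first lemma uses the square-root refinement from Valiant's parallel merging~\cite{val}.

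\begin{lemma}\label{l:stair}
Suppose a $0/1$ matrix of dimensions $\cO(m)\times\cO(m)$ is nondecreasing in one coordinate and nonincreasing in the other. It can be determined by $\cO(\log\log(m+4))$ rounds of $\cO(m)$ queries each.
\end{lemma}
\begin{proof}
By repeating the last row and column, assume that the indices range over $[0,m]$, with $m$ a power of two. Suppose we know the entries on the grid of spacing $u$, starting with $u=m$. A grid cell is constant if its corners agree. By monotonicity, only $\cO(m/u)$ cells have corners that disagree. In each of these, query the $\cO(u)$ points of the grid of spacing $2^{\lfloor(\log_2u)/2\rfloor}$. Repeat until the spacing is $1$.
\end{proof}

\begin{lemma}\label{l:newton}
For a stream of at most $n$ integers $c\in[1,n]$, let $\varphi(x)=\sum_c(c-x)^+$, and suppose $\varphi(0)\ge\tau$. The largest integer $x$ with $\varphi(x)\ge\tau$ can be found w.h.p.\ in $\cO(\sqrt{\log n/\log\log n})$ passes and $\tO(1)$ words.
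\end{lemma}
\begin{proof}
Let $x^*$ be the real solution of $\varphi(x^*)=\tau$. We maintain integers $a\le x^*\le b$. Let $D$ be the number of values that are at least $b$, and $m$ the number of values in $(a,b)$. On $[a,b]$, the slope of $\varphi$ lies between $-D-m$ and $-D$.

\emph{Initialization.} Rank the values in decreasing order, breaking ties by arrival. Let $K\ge1$ be the number of values greater than $x^*$. For each $j\le\log_2n+2$, draw $C\log n$ independent samples at rate $2^{-j}$, and keep only the top value of each. At the rate that lies in $(1/(4K),1/(2K)]$, this value has rank in $(K/2,K]$ with constant probability. The same holds for $(K,2K]$ if there are at least $2K$ values. A second pass evaluates $\varphi$ at the kept values and at $0$. Let $a\le x^*<b$ be the closest of these points. W.h.p.\ $D\ge K/2$ and $m\le2K$, so $m/D\le4$.

\emph{One round.} In one pass, sample $\lceil\log^3 n\rceil$ of the values in $(a,b)$ uniformly and independently. In a second pass, evaluate $\varphi$ at them, and shrink $[a,b]$ to the gap containing $x^*$. W.h.p.\ this divides $m$ by at least $\log n$, and $D$ does not decrease. In a third pass, compute $D$, $m$ and $\varphi(b)$. The slope bounds give
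\[
\frac{\tau-\varphi(b)}{D+m}\le b-x^*\le\frac{\tau-\varphi(b)}{D}.
\]
This confines $x^*$ to an interval of length at most $(b-a)m/D$. Round its endpoints outward and intersect it with $[a,b]$.

Round $j$ thus reduces the length $b-a$ to at most $4(b-a)/\log^j n+2$. The product of the first $J$ factors $4/\log^j n$ is $(\log n)^{-\Omega(J^2)}$. After $\cO(\sqrt{\log n/\log\log n})$ rounds, $\cO(1)$ integers remain, and one more pass tests them.
\end{proof}

\begin{theorem}\label{t:upper}
FPM can be solved w.h.p.\ in $\cO(\sqrt{\log n/\log\log n})$ passes and $\tO(n/\tau)$ words.
\end{theorem}
\begin{proof}
Choose $s$ as in Theorem~\ref{t:exact}. By Lemma~\ref{l:count}, one pass decides which of any $\tO(s)$ accessible strings are frequent.

\emph{Patterns with $|P|\le3\per(P)$.} For every power of two $L\le s$ and every multiple $a$ of $L$, store $S[a\dd a+4L)$ with probability $\min(1,C\log n/\tau)$. W.h.p.\ this takes $\tO(s)$ words. A frequent $P$ with $L/2<\per(P)\le L$ and $|P|\le3\per(P)$ lies in at least $\tau/2$ of these fragments, so w.h.p.\ it lies in a stored one. For a stored fragment $F$, the predicate ``$j\le i$ or $F[i\dd j)$ is frequent'' is monotone in $i$ and in $j$. We apply Lemma~\ref{l:stair} to all stored fragments in parallel.

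\emph{Other patterns.} Every other frequent $P$ is a substring of $V^\infty$ for a primitive $V$ whose cube is frequent. All such cubes have just been found. Keep one such $V$ from each class of rotations. The squares of the $|V|$ rotations of $V$ are distinct and occur in $V^3$. Only $\cO(\log n)$ squares of primitive strings begin at any one position~\cite{cr}, so $\sum_V|V|=\tO(s)$.

During a pass, we can produce for each $V$ the sizes $c$ of the maximal progressions of occurrences of $V^2$ with difference $|V|$. Since $f(V^{x+2})=\sum_c(c-x)^+$, Lemma~\ref{l:newton} finds the largest frequent power $V^e$, for all $V$ in parallel. A substring of $V^\infty$ of length at most $(e-1)|V|$ occurs in $V^e$, so it is frequent. One of length at least $(e+2)|V|$ contains $V^{e+1}$, so it is not. The remaining substrings may be taken to begin in $[0,|V|)$ and to end in a range of length $\cO(|V|)$. Lemma~\ref{l:stair} settles them.
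\end{proof}

\subsection{The Lower Bound}

We reduce from pointer chasing in a forest. Let $H=p+1$, and take $N$ complete $t$-ary trees of depth $H$, where $t\ge4$. Every internal node $v$ points to a uniformly random child $\pi(v)$, independently. Player $j\in[1,H]$ holds the pointers at depth $j-1$. The players speak in the order $H,\dots,1$, and they do so $p$ times. Every message has $M$ bits and is seen by all. The argument below is a standard one in the style of~\cite{nw}, arranged to give the factor $N$.

\begin{lemma}\label{l:chase}
Suppose that, with probability at least $2/3$, the messages identify the leaves reached from all $N$ roots. Then $M=\Omega(Nt/p^4)$.
\end{lemma}
\begin{proof}
By averaging, assume that the protocol is deterministic. Choose a root $v_0$ uniformly and independently, and let $v_j=\pi(v_{j-1})$. Let $\Pi_j$ consist of the messages that precede the $j$-th turn of player $j$; thus $\Pi_H$ consists of all $pH$ messages. Let $\eta_j$ be the expected total variation distance between the law of $v_j$ given $(\Pi_j,v_{j-1})$ and the uniform law on the children of $v_{j-1}$. Clearly $\eta_1=0$.

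For $v$ at depth $j$, let $\delta(\Pi_j,v)$ be the distance from uniform of the law of $\pi(v)$ given $\Pi_j$. Conditioned on $\Pi_j$, the players' inputs remain independent. Player $j+1$ is silent between $\Pi_j$ and $\Pi_{j+1}$, and does not influence $v_j$. Hence
\[
\eta_{j+1}=\mathbb{E}\,\delta(\Pi_j,v_j)\le\eta_j+\mathbb{E}\,\delta(\Pi_j,v'),
\]
where $v'$ is a uniformly random child of $v_{j-1}$. The root $v_0$ is independent of $\Pi_j$, so given $\Pi_j$, no value of $v'$ has probability above $1/(Nt)$. Pinsker's inequality and the independence of the pointers give
\[
\mathbb{E}\,\delta(\Pi_j,v')^2\le\frac1{Nt}\sum_v I(\pi(v);\Pi_j)\le\frac{pHM}{Nt}.
\]
So $v_H$ can be guessed from $(\Pi_H,v_0)$ with probability at most $1/t+p\sqrt{pHM/(Nt)}$. This must be at least $2/3$.
\end{proof}

\begin{theorem}\label{t:lower}
There is a constant $\gamma>0$ with the following property. Let $\tau\le n/4$ and $1\le p\le\gamma\sqrt{\log\tau}$. Every $p$-pass algorithm that solves FPM with probability at least $2/3$, over an alphabet of size $\lfloor n/(4\tau)\rfloor+1$, uses
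\[
\Omega\Big(\frac n\tau\cdot\frac{\tau^{\gamma/p^2}}{p^4}\Big)\ \text{bits.}
\]
\end{theorem}
\begin{proof}
Put $N=\lfloor n/(4\tau)\rfloor$, $t=\lfloor\tau^{\gamma/p^2}\rfloor$, $\kappa=4Ht$, $R=2\kappa t^p$ and $u_j=R^{H-j}$. For small enough $\gamma$, we have $t\ge4$ and $6H^2tR^H=t^{\cO(p^2)}\le\tau$. We encode each tree with its own letter $\texttt{a}$. One further letter is a separator.

\emph{Positions.} Give the root the position $x=1$. If $v$ has depth $j-1$, give its $i$-th child the position $x(v)+iu_j$, for $i\in[1,t]$. The interval $I(v)=[x(v),x(v)+2tu_j]$ contains the positions of all descendants of $v$. Distinct nodes at depth $j-1$ have positions at least $u_{j-1}$ apart, so their intervals are separated by gaps of at least $u_{j-1}/2$. All intervals lie in $[1,U]$, where $U=1+2tu_1$, and all positions are less than $U$.

\emph{Convex functions.} Let $E_j$ be the set of the at most $2t^p$ endpoints of the intervals at depth $j-1$. Define
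\[
B_j(x)=R(U+1-x)+\kappa\sum_{y\in E_j}(y-x)^+,\qquad B=\sum_{j=1}^H B_j.
\]
These functions do not depend on the input, and the slopes of $B_j$ lie in $[-2R,-R]$.

Player $j$ defines an integer function $A_j$ on $[1,U]$. For each $v$ at depth $j-1$, it is constant on $I(v)$, with value
\[
B(x(v))-B(x(\pi(v)))\in[0,\,2Ht\,u_{j-1}].
\]
Between consecutive intervals, $A_j$ has nondecreasing integer slopes that differ by at most one. Beyond the outermost intervals it is constant. By the bound on the gaps, all its slopes have absolute value at most $\kappa$.

The slope of $A_j$ can drop only at points of $E_j$, and by at most $\kappa$. At these points the slope of $B_j$ rises by $\kappa$. So $F_j=A_j+B_j$ is convex. It is also positive and strictly decreasing. Add the constant $\tau-B(1)$ to $F_1$; it is nonnegative since $B(1)\le6HtR^H$. Let $F=\sum_jF_j$.

Let $v_0,\dots,v_H$ be the pointer path. The position $x(v_H)$ lies in every $I(v_{j-1})$, so
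\[
F(x(v_H))=\tau-B(1)+B(x(v_H))+\sum_{j=1}^H\big(B(x(v_{j-1}))-B(x(v_j))\big)=\tau.
\]
Also, the largest possible values of $F_1(1),\dots,F_H(1)$ sum to at most $\tau+2H^2tR^H\le2\tau$.

\emph{Strings.} Player $j$ takes runs of $\texttt{a}$ of length less than $U$, such that exactly $F_j(\ell)-F_j(\ell+1)$ of them have length at least $\ell$, for each $\ell\in[1,U)$. This is possible because these differences are positive and nonincreasing. The player lengthens one run of length $U-1$ by $F_j(U)$, and ends each run with the separator. The resulting string has length at most $2F_j(1)$. It contains exactly $F_j(\ell)$ occurrences of $\texttt{a}^\ell$ for every $\ell\in[1,U]$.

Each player concatenates these strings over the $N$ trees and pads the result with separators to a fixed length. As $4\tau N\le n$, the fixed lengths can be chosen to sum to $n$. Let $S$ consist of the parts of players $H,\dots,1$, in this order. The longest $\tau$-frequent power of $\texttt{a}$ has length $x(v_H)$, which identifies $v_H$. The players simulate the algorithm by announcing its memory state, and Lemma~\ref{l:chase} gives the bound.
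\end{proof}

\paragraph*{Wrapping up.} If $\tau=n^{\Omega(1)}$, then space $\tO(n/\tau)$ forces $p=\Omega(\sqrt{\log n/\log\log n})$ in Theorem~\ref{t:lower}. This matches Theorem~\ref{t:upper}.

\section{Related Work}\label{sec:related}

Fischer, Heun and Kramer~\cite{fhk} mine frequent strings in linear time and space. Fischer, M\"akinen and V\"alim\"aki~\cite{fmv} reduce the space to $\cO(n\log\sigma)$ bits, plus a word per document, and Dhaliwal et al.~\cite{dpt} study practical trade-offs. For $\tau+k\ge\log^2 n$, Theorem~\ref{t:exact} uses less space than the text itself. Its running time is larger than those of~\cite{fhk,rpm} by a polylogarithmic factor.

The closest result to Theorem~\ref{t:one} is due to Orlandi and Venturini~\cite{ov}. They give a static index with the same additive guarantee and essentially optimal size, built with access to the whole text. Theorem~\ref{t:one} shows that such a summary can be built in one pass, with working space optimal in words. Lemma~\ref{l:closed} is a variant of the $\Psi$ function of compressed suffix arrays~\cite{gv}, and a related idea is used in~\cite{ov} to compress pruned suffix trees.

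Dinklage, Fischer and Prezza~\cite{dfp} combine Misra--Gries with LZ78 to track frequent patterns for compression. Their structure does not estimate the frequencies of all substrings; see also~\cite{usi}. Our filters combine the Misra--Gries decrement with Apriori-style candidates~\cite{as}. Pointer chasing has been embedded in convex functions before, to prove lower bounds for streaming linear programming~\cite{gm,akz}.

\section{Conclusions}\label{sec:concl}

Up to an additive $\cO(\log^2 n)$ words, estimating the frequencies of all substrings of a stream takes no more space than estimating those of its letters. The same kind of space bound holds for exact frequent and resilient mining, but exact mining needs more passes for substrings than for letters.

Three questions remain open. Can Theorem~\ref{t:one} be made deterministic? Can the time in Theorem~\ref{t:exact} be reduced to $\cO(n)$? What is the optimal space in bits over a constant alphabet?

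\appendix
\section{Proof of Lemma~\ref{l:rank}}\label{app}

We combine a compactly stored tree of dyadic intervals, as in~\cite{gsw}, with the compactors of~\cite{kll}. Let the universe be $[0,U)$, where $U$ is a power of two. It suffices to estimate every \emph{rank}, that is, the number of values at most $x$.

\paragraph*{Rounding.} We keep a binary tree of dyadic intervals, initially the single leaf $[0,U)$. An arriving value makes $\lceil\log n\rceil$ attempts to halve the leaf containing it. Each attempt succeeds with probability $1/\Delta$, unless the leaf is a singleton. The value is then rounded down to the left end of its leaf. W.h.p.\ the tree has $\cO(s\log n)$ nodes. We store it in preorder with one bit per node.

Rounding a value changes the rank of $x$ only if all its attempts were made on a non-singleton leaf containing $x$. At most $\log_2U$ attempts on such leaves can succeed. So w.h.p.\ there are $\cO(\Delta\log n)$ of them, and rounding changes the rank of $x$ by $\cO(\Delta)$.

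\paragraph*{Compaction.} Let $K=s\sqrt{\log n}$, and let $J\ge0$ be the least integer with $2^JK>n$. Level $j\in[0,J]$ holds rounded values of weight $2^j$ and has capacity $K_j=\max(2,K(2/3)^{J-j})$. Each batch enters level $0$, and we then visit the levels in increasing order. If a level has reached its capacity, we pair up its values in sorted order, leaving one behind if their number is odd. One fair coin decides whether the first or the second member of every pair moves up a level. The other member is discarded. Level $J$ never fills.

Level $j$ is compacted at most $2n/(2^jK_j)$ times. Each compaction changes the weighted rank of $x$ by at most $2^j$, with conditional mean zero. The squares of these bounds sum to at most $\sum_{j<J}2n\,2^j/K_j=\cO(n^2/K^2)$. By Azuma's inequality and a union bound, w.h.p.\ all ranks change by $\cO((n/K)\sqrt{\log n})=\cO(\Delta)$.

\paragraph*{Storage.} The levels hold $\cO(K)$ values in total, each the left end of one of the $\cO(s\log n)$ leaves. We keep them in one sorted list. For each value we record its level and the difference between its leaf index and the preceding one. With Elias codes this takes $\cO(K\log\log n)=\cO(s\log n)$ bits.

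For each batch, one scan of the tree locates the leaves of the new values. We simulate their attempts, storing for each value the leaf where it ends. The current leaf of any value is determined by the old tree and the stored leaves next to it in sorted order. Then $\cO(\log n)$ further scans rewrite the tree and the list. A batch thus takes $\tO(s)$ time and $\cO(s)$ words. At the end, we keep the $\cO(s)$ values at which the weighted rank first reaches each multiple of $\Delta$, and we answer queries by binary search. \qed

\end{document}
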